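\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The limiting spectrum for multitype population processes\\ with several equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For one-type birth--death processes with a strong Allee effect, Zhou found the large-population limit of the principal spectral gap and conjectured the limit of every eigenvalue. We prove the conjecture as a special case of a theorem on density-dependent chains with any number of types and without reversibility. If the drift $V$ has finitely many hyperbolic equilibria and a strict Lyapunov function, then, under nondegeneracy and tail conditions on the jumps, the spectrum converges with algebraic multiplicities and at a polynomial rate in the population scale $K$. The limit is a union of explicit local spectra, one for each equilibrium. For one-type birth--death processes with $C^3$ rates we also compute the term of order $1/K$ for every eigenvalue. The proof conjugates the generator by an exponential Lyapunov weight and establishes norm convergence of the resolvents. As a consequence, we obtain the limit of the exponential rate of convergence to quasi-stationarity in multitype models. At a repelling boundary this limit involves the extinction probabilities of a branching process, and it is not determined by $V$ alone.
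\end{abstract}

\tableofcontents

\section{Introduction}

A large population can spend a very long time near a stable equilibrium before demographic noise drives it to extinction. The generator killed at extinction records both time scales. Its principal eigenvalue $\rho_1(K)$ is the extinction rate under the quasi-stationary law, and the other eigenvalues govern the approach to that law.

Chazottes, Collet and M\'el\'eard \cite{CCM23} found the limits of all these eigenvalues for one-type birth--death processes with a repelling origin and one positive equilibrium. With a strong Allee effect, the drift $V$ has instead two attracting equilibria $0,x_2$ and a threshold $x_1$ between them. In that case Hou, Yan and Zhou \cite{HYZ} obtained sharp asymptotics for $\rho_1(K)$, and Zhou \cite{Zhou} proved
\begin{equation}\label{eq:zhou}
\rho_2(K)-\rho_1(K)\longrightarrow\min\{|V'(0)|,|V'(x_1)|,|V'(x_2)|\}.
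\end{equation}
The limits of the higher eigenvalues are conjectured in \cite[Section~5.3]{Zhou}.

These works use reversibility, which is generally lost when the population has several life stages or types, or when offspring arrive in litters. The eigenvalues may then be complex, and there is no min--max principle. We determine the whole limiting spectrum in this setting. In the one-type case we also find the next term of each eigenvalue.

\subsection{Model and assumptions}

Write $\N=\{0,1,\dots\}$. Fix $d\ge1$ and a finite set of jumps $\mathcal R\subset\{-1,0,1,2,\dots\}^d\setminus\{0\}$. For $r\in\mathcal R$, let $\beta_r\in C^2(\R_+^d)$ be nonnegative and vanish on $\{x_i=0\}$ whenever $r_i=-1$. The chain $X^K$ on $\N^d$ has generator
\[
(L_Kf)(n)=\sum_r a_r(n)\bigl(f(n+r)-f(n)\bigr),\qquad a_r(n)=K\beta_r(n/K).
\]
Jumps leaving $\N^d$ have rate zero, and terms involving sites outside $\N^d$ are omitted throughout. Put
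\[
V=\sum_r r\beta_r,\qquad \beta=\sum_r\beta_r,\qquad \mathcal Z=\{z\in\R_+^d:V(z)=0\}.
\]
For $z\in\mathcal Z$, let $I=I_z=\{i:z_i=0\}$ be the set of absent types and $J=J_z$ its complement. We assume the following.

\begin{enumerate}
\item[(B1)] The set $\mathcal Z$ is finite and nonempty, and no $DV(z)$, $z\in\mathcal Z$, has an eigenvalue on the imaginary axis. There is $\Psi\in C^2(\R_+^d)$ with $V\cdot\nabla\Psi<0$ outside $\mathcal Z$.
\item[(B2)] For each $z\in\mathcal Z$ and each $r$ with $r_I\ne0$, the rate $\beta_r$ vanishes on the face $\{x_I=0\}$ near $z$. The vectors $r_J$ with $\beta_r(z)>0$ generate the group $\mathbb Z^J$.
\item[(B3)] We have $\beta(x)\to\infty$ as $|x|\to\infty$. There are $w\in(0,\infty)^d$ and $c,C,h_0>0$ such that, for all large $|x|$,
\[
w\cdot V(x)\le-c\beta(x),\qquad \beta_r(x-hr)\le\beta_r(x)+Ch\beta(x),
\]
the latter whenever $r\in\mathcal R$, $0<h\le h_0$ and $x-hr\in\R_+^d$.
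\end{enumerate}
The last inequality holds, for instance, if $|\nabla\beta_r|\le C\beta$ at infinity for all $r$. When the origin is absorbing, $\tau_0$ denotes its hitting time.

By a \emph{one-type birth--death model} we mean $d=1$, $\mathcal R=\{\pm1\}$, and
\[
\beta_1(x)=x\widetilde\lambda(x),\qquad \beta_{-1}(x)=x\widetilde\mu(x),
\]
with positive $\widetilde\lambda,\widetilde\mu\in C^2(\R_+)$. Here (B2) is automatic, and one can take $\Psi=-\int_0^xV$.

The hypotheses (A1)--(A3) of \cite{Zhou} require, among other things, that $V$ have exactly three zeros, all simple, that $\widetilde\lambda,\widetilde\mu$ be increasing, that $\widetilde\lambda/\widetilde\mu\to0$, and that $\widetilde\mu'/\widetilde\mu$ be bounded. Then $\beta\to\infty$ and $V/\beta\to-1$. For $x\ge1$ we also have $\beta_1(x-h)\le\beta_1(x)$ and $\beta_{-1}(x+h)\le e^{Ch}\beta_{-1}(x)$. Thus every model in \cite{Zhou} satisfies (B1)--(B3).

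\subsection{Main results}

Without reversibility there is no preferred Hilbert space, so we define the spectrum through the Green function
\[
G_K(\zeta;n,n')=\int_0^\infty e^{\zeta t}\,\mathbb P_n(X_t^K=n')\,dt,\qquad\re\zeta<0.
\]
For large $K$, this matrix continues meromorphically to $\mathbb C$. Its poles are the \emph{eigenvalues of $-L_K$}, and the rank of the residue is the \emph{multiplicity}. For the killed generator we restrict to $n,n'\ne0$. These are the eigenvalues and algebraic multiplicities of a realization with compact resolvent on a weighted $\ell^2$ space containing all bounded functions (Subsection~\ref{sub:form}). For one-type birth--death models they are the usual self-adjoint eigenvalues (Subsection~\ref{sub:onetype}).

Fix $z\in\mathcal Z$. Near $z$, the absent types evolve approximately as a branching process in which an individual of type $i\in I$ is replaced by $e_i+r_I$ at rate $\partial_i\beta_r(z)$, for $r_I\neq0$. This rate is nonnegative, and it vanishes unless $e_i+r_I\in\N^I$. Set
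\[
F_i(s)=\sum_{r:\,r_I\ne0}\partial_i\beta_r(z)\bigl(s^{e_i+r_I}-s_i\bigr),\qquad i\in I.
\]
Let $q$ be the smallest zero of $F$ in $[0,1]^I$, which is the vector of extinction probabilities. Let $A=D_JV_J(z)$. We define $\alpha_1(z),\dots,\alpha_d(z)$ by listing, with multiplicity,
\begin{itemize}
\item the eigenvalues of $-DF(q)$;
\item the eigenvalues of $A$, each multiplied by the sign of its real part.
\end{itemize}
All have positive real part (Lemma~\ref{lem:local}). Let $\sigma_z\ge0$ be the sum of the eigenvalues of $A$ with positive real part, and form the multisets
\[
\mathcal M_z=\Bigl\{\sigma_z+\sum_{i=1}^dk_i\alpha_i(z):k\in\N^d\Bigr\},\qquad
\mathcal M=\biguplus_{z\in\mathcal Z}\mathcal M_z.
\]

Call a matrix \emph{stable} if all its eigenvalues have negative real part. If $D_IV_I(z)$ is stable, the branching process is subcritical, so $q=\mathbf 1$ and $DF(q)=D_IV_I(z)^{\mathsf T}$. In that case $\mathcal M_z$ depends only on $DV(z)$.

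\begin{mainthm}[Limit of the full spectrum]\label{thm:A}
Assume {\rm(B1)--(B3)}. Let $E>0$ differ from the real part of every element of $\mathcal M$, and list the elements with real part less than $E$ as $\Lambda_1,\dots,\Lambda_N$. For large $K$, exactly $N$ eigenvalues of $-L_K$, counted with multiplicity, have real part at most $E$. They can be labelled so that
\[
\rho_j(K)=\Lambda_j+O\bigl(K^{-1/(2\nu_j)}\bigr),\qquad 1\le j\le N,
\]
where $\nu_j$ is the largest multiplicity of $\Lambda_j$ in a single $\mathcal M_z$. If the origin is absorbing, the same holds for the killed generator after one copy of $0$ is removed from $\mathcal M$.
\end{mainthm}

For a one-type birth--death model and $z\in\mathcal Z$, write
\[
V_j=V^{(j)}(z),\qquad S_j=\beta^{(j)}(z),\qquad\gamma_z=|V_1|,\qquad\varsigma=-\operatorname{sgn}V_1.
\]
Call $(z,k)$ \emph{admissible} if $k\ge1$ is an integer, or if $k=0$ and $z$ is a positive stable equilibrium. For $C^3$ rates, define
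\begin{equation}\label{eq:c}
c(z,k)=\frac{k^2S_0}{4}\Bigl(\frac{V_3}{V_1}-\frac{3V_2^2}{V_1^2}\Bigr)
+\frac{k(3k-\varsigma)}4\,\frac{S_1V_2}{V_1}-\frac{k(k-\varsigma)}4\,S_2 .
\end{equation}

\begin{mainthm}[One-type expansion]\label{thm:B}
Consider a one-type birth--death model satisfying {\rm(B1)--(B3)}, and let $\rho_1(K)\le\rho_2(K)\le\cdots$ be the eigenvalues of its negative killed generator.
\begin{enumerate}
\item[\rm(i)] Enumerate the admissible pairs as $(z_j,k_j)_{j\ge1}$ with $k_j\gamma_{z_j}$ nondecreasing. For every fixed $j$,
\[
\rho_j(K)=k_j\gamma_{z_j}+o(K^{-1/2}).
\]
\item[\rm(ii)] If $\widetilde\lambda,\widetilde\mu\in C^3$ and ties are ordered by increasing $c(z,k)$, then
\[
\rho_j(K)=k_j\gamma_{z_j}+\frac{c(z_j,k_j)}K+o(K^{-1}).
\]
\end{enumerate}
\end{mainthm}

Part (i) proves Zhou's conjecture under the hypotheses of \cite{Zhou}, with an error bound. For $C^3$ rates, part (ii) sharpens \eqref{eq:zhou} to
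\begin{equation}\label{eq:gap2}
\rho_2(K)-\rho_1(K)=\gamma_*+\frac1K\min_{z:\,\gamma_z=\gamma_*}c(z,1)+o(K^{-1}),\qquad\gamma_*=\min_z\gamma_z.
\end{equation}
The multitype form of \eqref{eq:zhou} is the following.

\begin{maincor}[Relaxation to quasi-stationarity]\label{cor:C}
Assume {\rm(B1)--(B3)}. Suppose that the origin is absorbing, that the killed chain is irreducible, and that exactly one equilibrium $z_*\ne0$ has $\sigma_{z_*}=0$. Order the killed eigenvalues by real part. Then $\rho_1(K)$ is real and simple for large $K$, it tends to zero, and
\[
g_K:=\re\rho_2(K)-\rho_1(K)\longrightarrow
\min\Bigl\{\min_i\re\alpha_i(0),\ \min_i\re\alpha_i(z_*),\ \min_{z\ne0,z_*}\sigma_z\Bigr\}>0.
\]
For each large $K$ there is a quasi-stationary law $\nu^{(K)}$ such that $g_K$ is the supremum of all $g$ for which
\begin{equation}\label{eq:tv}
\bigl\|\mathbb P_n(X_t^K\in\cdot\mid t<\tau_0)-\nu^{(K)}\bigr\|_{\rm TV}=O_{K,n,g}(e^{-gt})
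\quad\text{as }t\to\infty,\text{ for all }n\ne0.
\end{equation}
\end{maincor}

\subsection{Relation to earlier results and proof strategy}

The closest results are \eqref{eq:zhou} and \cite[Theorem~1.2]{CCM23}. Both concern reversible one-type chains and are stated without a rate. Theorem~\ref{thm:B} also applies to the models of \cite{CCM23} with $C^2$ per-capita rates.

For multitype birth--death chains with a repelling origin and one attracting equilibrium, \cite[Theorem~3.4]{CCM19} gives a lower bound of order $1/\log K$ on the gap. Corollary~\ref{cor:C} identifies a positive limit and allows further equilibria. The hypotheses differ: \cite{CCM19} permits Lipschitz rates and assumes that the chain comes down from infinity. Its convergence estimate is uniform in the initial state, which \eqref{eq:tv} is not.

Several ingredients of our proof come from earlier work. Harmonic approximation is developed for self-adjoint difference operators in \cite{KR}, and for non-self-adjoint operators of Kramers--Fokker--Planck type in \cite{HSS}. For small-noise diffusions, Kifer \cite{Kifer} related the principal eigenvalue to sums of unstable exponents, and Holcman and Kupka \cite{HK} used Lyapunov weights to study the principal eigenfunction. An exponential Lyapunov function also appears in \cite{CCM19}. The local spectra are of classical type: see \cite{Sj,MPP} for quadratic and Ornstein--Uhlenbeck operators and \cite{KM} for branching processes. We use the step-function embedding of \cite{CCM23} and a collective compactness argument in the manner of \cite{An}.

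The main step is to construct one weight that is linear in the absent types and quadratic in the present types at every equilibrium. After conjugation by this weight, the real part of the form confines vectors to the equilibria and controls their differences, uniformly in $K$. This gives compactness for both the resolvents and their adjoints. It then suffices to test the generator on an explicit dense family on which the local operators are triangular. This argument takes the place of the IMS localization and variational principle in \cite{Zhou}.

Section~\ref{sec:weight} constructs the weight and Section~\ref{sec:local} treats the local models. The theorems are proved in Section~\ref{sec:proof}, and the corollary in Section~\ref{sec:cons}. Unless indicated otherwise, constants $c,C>0$ do not depend on $K$ and may change from line to line. Inequalities between vectors are componentwise, and those between symmetric matrices refer to quadratic forms.

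\section{Weighted formulation and compactness}\label{sec:weight}

\subsection{The Lyapunov weight}

Define
\[
\varrho_z(x)=|x_I|_1+|x_J-z_J|^2,\qquad
\varrho=\min\{1,\min_z\varrho_z\},\qquad
\mathsf H(x,p)=\sum_r\beta_r(x)(e^{r\cdot p}-1).
\]

\begin{lemma}\label{lem:weight}
There is $\Phi\in C^2(\R_+^d)$ such that $\nabla\Phi$ is a constant positive multiple of $w$ outside a compact set, $\nabla_J\Phi(z)=0$ for every $z\in\mathcal Z$, and
\begin{equation}\label{eq:HJ}
\mathsf H(x,\nabla\Phi(x))\le-c\varrho(x)(1+\beta(x)),\qquad x\in\R_+^d.
\end{equation}
\end{lemma}

\begin{proof}
Fix $z$, and put $\xi=x_J-z_J$ and $M=D_IV_I(z)$. By (B2), $V_I$ vanishes on the face near $z$, so
\[
V_I=Mx_I+O(|x_I|\,|x-z|),\qquad V_J=A\xi+O(\varrho_z).
\]
The matrix $DV(z)$ is block triangular, so $M$ and $A$ are hyperbolic. Choose $v^0$ with $M^{\mathsf T}v^0=-\mathbf 1$. Lyapunov's theorem, applied to the stable and unstable parts of $A$, gives a symmetric $P^0$ with $A^{\mathsf T}P^0+P^0A<0$. The function $\psi_z=v^0\cdot x_I+\frac12\xi^{\mathsf T}P^0\xi$ then satisfies, near $z$,
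\[
V\cdot\nabla\psi_z=-|x_I|_1+\xi^{\mathsf T}P^0A\xi+O(|x-z|\varrho_z)\le-c\varrho_z.
\]
The restriction of $V\cdot\nabla\Psi$ to the face has a maximum at $z$. Hence $A^{\mathsf T}\nabla_J\Psi(z)=0$, and so $\nabla_J\Psi(z)=0$.

Choose $R$ so that $w\cdot V\le-c(1+\beta)$ on $\{w\cdot x\ge R\}$. Take smooth cutoffs $\chi_z$ with disjoint compact supports, equal to one near $z$, and set $\Phi_1=N_1\Psi+\sum_z\chi_z\psi_z$. The function $V\cdot\nabla\Psi$ is nonpositive, and it is bounded away from zero on compact sets disjoint from $\mathcal Z$. For large $N_1$ we therefore have $V\cdot\nabla\Phi_1\le-c\varrho$ on $\{w\cdot x\le R+1\}$.

Let $g_1$ be smooth, equal to one on $[0,R+1]$ and zero on $[R+2,\infty)$. Let $g_2$ be smooth and nondecreasing, zero on $[0,R]$, and of slope one on $[R+1,\infty)$. For large $N_2$, the function
\[
\Phi_2=g_1(w\cdot x)\Phi_1+N_2\,g_2(w\cdot x)
\]
satisfies $V\cdot\nabla\Phi_2\le-c\varrho(1+\beta)$ everywhere. Its gradient is bounded, and
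\[
\sum_r\beta_r\,(r\cdot\nabla\Phi_2)^2\le C\varrho(1+\beta).
\]
This last bound needs checking only near each $z$. There $\beta_r=O(|x_I|)$ if $r_I\ne0$, and $r\cdot\nabla\Phi_2=O(|x-z|)$ if $r_I=0$. Consequently
\[
\mathsf H(x,\theta\nabla\Phi_2)\le(-c\theta+C\theta^2)\varrho(1+\beta),\qquad 0<\theta\le1.
\]
Take $\Phi=\theta\Phi_2$ with $\theta$ small.
\end{proof}

\subsection{Sectorial formulation and resolvent reduction}\label{sub:form}

Write $x=n/K$ and $\widetilde a_r(n)=a_r(n)e^{K(\Phi(x+r/K)-\Phi(x))}$. On the complex space $\ell^2(\N^d)$, the operator $-e^{-K\Phi}L_Ke^{K\Phi}$ has the form
\[
\mathfrak t_K(u,u')=\sum_{n,r}\bigl(a_r(n)u(n)-\widetilde a_r(n)u(n+r)\bigr)\overline{u'(n)}.
\]
We take as its domain $\mathcal V_K=\{u:\sum_n(1+\beta(x))|u(n)|^2<\infty\}$. By (B3) and local Lipschitz continuity, for large $K$,
\begin{equation}\label{eq:shift}
\beta_r(x-r/K)\le\beta_r(x)+C(1+\beta(x))/K.
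\end{equation}
Thus $\widetilde a_r(n)$ and $\widetilde a_r(n-r)$ are both at most $CK(1+\beta(x))$, and $\mathfrak t_K$ is bounded on $\mathcal V_K$ for fixed $K$. Put
\[
\mathcal E_K(u)=\sum_{n,r}a_r(n)|u(n+r)-u(n)|^2+\sum_n\bigl(1+\beta(x)+K\varrho(x)\bigr)|u(n)|^2.
\]

\begin{lemma}\label{lem:energy}
There are $\lambda_0,c>0$ such that, for all large $K$ and all $u\in\mathcal V_K$,
\[
\re\mathfrak t_K(u,u)+\lambda_0\|u\|^2\ge c\,\mathcal E_K(u).
\]
\end{lemma}

\begin{proof}
Expanding the squares gives
\[
\re\mathfrak t_K(u,u)=\frac12\sum_{n,r}\widetilde a_r(n)|u(n+r)-u(n)|^2+\sum_nW(n)|u(n)|^2,
\]
where $W(n)=\sum_r\bigl(a_r(n)-\frac12\widetilde a_r(n)-\frac12\widetilde a_r(n-r)\bigr)$. The first and second derivatives of $\Phi$ are bounded. Hence $\widetilde a_r\ge ca_r$ and, by \eqref{eq:shift},
\[
\max\{\widetilde a_r(n),\widetilde a_r(n-r)\}\le K\beta_r(x)e^{r\cdot\nabla\Phi(x)}+C(1+\beta(x)).
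\]
Now \eqref{eq:HJ} gives $W\ge(cK\varrho-C)(1+\beta)$. Where $\varrho=1$, this is at least $cK(1+\beta)/2$ for large $K$. On the bounded set $\{\varrho<1\}$ it is at least $cK\varrho-C$.
\end{proof}

The form $\mathfrak t_K$ is therefore closed and sectorial. Let $T_K$ be the associated m-sectorial operator \cite[Chapter~VI, \S2]{Kato}. Since $\beta\to\infty$, the embedding $\mathcal V_K\subset\ell^2$ is compact, and $T_K$ has compact resolvent.

We identify its resolvent with that of the chain. The chain does not explode, because $L_K(w\cdot n)=Kw\cdot V$ is bounded above. For $\lambda\ge\lambda_0$, solve $(T_K+\lambda)u=\mathbf 1_{\{n'\}}$ by Galerkin approximation on increasing finite boxes. The approximations converge in $\mathcal V_K$, by coercivity and the density of finitely supported vectors. They are also the conjugated Green functions of the chain killed on leaving the boxes, which converge monotonically. Thus
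\[
(T_K-\zeta)^{-1}(n,n')=e^{-K\Phi(n/K)}G_K(\zeta;n,n')e^{K\Phi(n'/K)}
\]
for $\zeta\le-\lambda_0$. This continues $G_K$ meromorphically, and the residues are the conjugated Riesz projections, up to sign. So $T_K$ has exactly the eigenvalues and multiplicities defined in the introduction. By uniqueness of Laplace transforms, $e^{-tT_K}$ is the conjugated transition semigroup.

If the origin is absorbing, the subspace $\{u(0)=0\}$ is invariant, and the restriction of $T_K$ to it represents the killed generator. The operator induced on the one-dimensional quotient is zero. Killing therefore removes exactly one copy of the eigenvalue $0$.

To compare different values of $K$, set
\[
\mathcal H=\bigoplus_{z\in\mathcal Z}\mathcal H_z,\qquad\mathcal H_z=\ell^2(\N^I)\otimes L^2(\R^J),
\]
where a factor with an empty index set is $\mathbb C$. Assign each $n$ to an equilibrium $z$ nearest to $n/K$, and use the coordinates
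\[
m=n_I,\qquad y=\frac{n_J-Kz_J}{\sqrt K},\qquad\Theta=|m|_1+|y|^2=K\varrho_z(x).
\]
Let $\iota_Ku$ take the value $K^{|J|/4}u(n)$ on the cell $\{m\}\times(y+K^{-1/2}[0,1)^J)$ of the $z$th component, and vanish outside all such cells. Then $\iota_K:\ell^2(\N^d)\to\mathcal H$ is an isometry.

\begin{lemma}[Compactness]\label{lem:compact}
If $\mathcal E_K(u_K)$ is bounded along a sequence $K\to\infty$, then $\iota_Ku_K$ has a subsequence converging in $\mathcal H$.
\end{lemma}

\begin{proof}
At the sites assigned to $z$ we have $K\varrho\ge c\min\{K,\Theta\}$. The sum of $|u_K|^2$ over those with $\Theta>B$ is therefore at most $C/B$ once $K\ge B$.

If $\beta_r(z)>0$, then $r_I=0$ and $a_r\ge cK$ for $x$ near $z$. By (B2), each $e_j$, $j\in J$, is a finite sum of such jumps and their negatives. Telescoping along these fixed paths gives, for some $\delta>0$,
\[
\sum_{|x-z|\le\delta}|u_K(n+e_j)-u_K(n)|^2\le C/K.
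\]
Hence, on any fixed bounded subset of $\N^I\times\R^J$ and for large $K$, translation by a small $h\in\R^J$ changes $\iota_Ku_K$ by at most $C(|h|+K^{-1/2})$ in norm. Such a subset contains finitely many values of $m$. The Kolmogorov--Riesz criterion and the tail bound give the claim.
\end{proof}

Put $R_K=\iota_K(T_K+\lambda_0)^{-1}\iota_K^*$. The convergence statement in Theorem~\ref{thm:A} reduces to two propositions, proved in Subsection~\ref{sub:res}.

\begin{proposition}\label{prop:res}
The operators $R_K$ converge in norm to a compact operator $R_\infty$. Its nonzero eigenvalues, with algebraic multiplicity, are $(\Lambda+\lambda_0)^{-1}$, $\Lambda\in\mathcal M$.
\end{proposition}

\begin{proposition}\label{prop:bounded}
For every $E$, the eigenvalues of $T_K$ with real part at most $E$ remain bounded as $K\to\infty$.
\end{proposition}

\section{Local spectral estimates}\label{sec:local}

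\subsection{The local spectra}

Fix $z\in\mathcal Z$. The matrix $Q=\sum_r\beta_r(z)r_Jr_J^{\mathsf T}$ is positive definite by (B2). The local generator is $\mathcal L_z=\mathcal B+\mathcal O$, where
\begin{align*}
\mathcal Bf(m,y)&=\sum_{r:\,r_I\ne0}(\nabla_I\beta_r(z)\cdot m)\bigl(f(m+r_I,y)-f(m,y)\bigr),\\
\mathcal Of(m,y)&=Ay\cdot\nabla_yf+\tfrac12\tr(Q\nabla_y^2f).
\end{align*}
The local weight is
\[
\phi_z(m,y)=v\cdot m+\tfrac12y^{\mathsf T}Py,\qquad v=\nabla_I\Phi(z),\qquad P=\nabla_J^2\Phi(z).
\]

\begin{lemma}\label{lem:local}
All $\alpha_i(z)$ have positive real part. There is a space $\mathcal F_z$ of functions on $\N^I\times\R^J$, smooth in $y$, with the following properties.
\begin{enumerate}
\item[\rm(i)] It is an increasing union of finite-dimensional $\mathcal L_z$-invariant subspaces. The eigenvalues of $-\mathcal L_z$ on $\mathcal F_z$, with algebraic multiplicity, form $\mathcal M_z$.
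\item[\rm(ii)] There is $\eta>0$ such that every $f\in\mathcal F_z$, and each of its $y$-derivatives, is $O(e^{\phi_z-3\eta\Theta})$.
\item[\rm(iii)] The space $e^{-\phi_z}\mathcal F_z$ is dense in $\mathcal H_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\bar s=(e^{v_i})_{i\in I}$ and $\operatorname{Ric}(P)=A^{\mathsf T}P+PA+PQP$. Since $\nabla_J\Phi(z)=0$ and $V(z)=0$, Taylor expansion gives, as $t\downarrow0$,
\[
\mathsf H(x,\nabla\Phi(x))=
\begin{cases}
t\,e^{-v_i}F_i(\bar s)+o(t),&x=z+te_i,\ i\in I,\\
\frac12t^2\,y^{\mathsf T}\operatorname{Ric}(P)y+o(t^2),&x=z+t(0,y).
\end{cases}
\]
Thus \eqref{eq:HJ} implies
\begin{equation}\label{eq:strict}
F(\bar s)<0,\qquad\operatorname{Ric}(P)<0.
\end{equation}

\emph{The branching factor.} By \eqref{eq:strict}, no $F_i$ vanishes identically. Write $F_i(s)=b_i(G_i(s)-s_i)$, with $b_i>0$ and $G_i$ a probability generating function. The map $G$ is monotone, its iterates from $0$ increase to $q$, and $G(\bar s)<\bar s$. Hence $q\le G(\bar s)<\bar s$. Each $F_i$ is convex along the segment from $q$ to $\bar s$, so
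\[
DF(q)(\bar s-q)\le F(\bar s)<0.
\]
The off-diagonal entries of $DF(q)$ are nonnegative, so this inequality and the Perron--Frobenius theorem show that $DF(q)$ is stable. This proves the first assertion.

For $k\in\N^I$, set $f_k(m)=\partial_s^ks^m|_{s=q}$. These functions are linearly independent, because a polynomial can have any prescribed finite jet at $q$. The identity
\[
\mathcal Bs^m=F(s)\cdot\nabla_ss^m
\]
and $F(q)=0$ show that the span of $\{f_k:|k|\le N\}$ is invariant under $\mathcal B$. On this span, $\mathcal B$ is the transpose of the action of $F\cdot\nabla$ on $N$-jets at $q$. That action is block triangular by degree, and its diagonal blocks are given by $(DF(q)\xi)\cdot\nabla_\xi$ on homogeneous polynomials. After triangularizing $DF(q)$, we see that its eigenvalues are the sums $\sum_i k_i\mu_i$ with $|k|\le N$, where $\mu_i$ are the eigenvalues of $DF(q)$.

Cauchy's estimate and $q<\bar s$ give $|f_k(m)|\le C_ke^{v\cdot m-c|m|_1}$, with $c$ independent of $k$. Suppose $g\in\ell^2(\N^I)$ is orthogonal to every $e^{-v\cdot m}f_k$. The series $\sum_m\overline{g(m)}e^{-v\cdot m}s^m$ is holomorphic on $\{|s_i|<\bar s_i\}$, and all its derivatives vanish at $q$. Hence $g=0$.

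\emph{The Gaussian factor.} After a real linear change of $y$, assume $A=\operatorname{diag}(A_s,A_u)$ with $A_s$ and $-A_u$ stable. Let $\Gamma>0$ solve $A_u\Gamma+\Gamma A_u^{\mathsf T}=Q_{uu}$, and put $P_0=\operatorname{diag}(0,-\Gamma^{-1})$. Direct multiplication gives
\[
\operatorname{Ric}(P_0)=0,\qquad\tfrac12\tr(QP_0)=-\sigma_z,\qquad
A_0:=A+QP_0=\begin{pmatrix}A_s&*\\0&-\Gamma A_u^{\mathsf T}\Gamma^{-1}\end{pmatrix}.
\]
With $g_0(y)=e^{y^{\mathsf T}P_0y/2}$, it follows that
\[
g_0^{-1}\mathcal O(g_0p)=-\sigma_zp+A_0y\cdot\nabla p+\tfrac12\tr(Q\nabla^2p).
\]
On polynomials this is again block triangular by degree. Its eigenvalues are $-\sigma_z$ plus the nonnegative integer combinations of the eigenvalues of $A_0$.

For $Y=P-P_0$, \eqref{eq:strict} gives
\[
A_0^{\mathsf T}Y+YA_0=\operatorname{Ric}(P)-YQY<0.
\]
Since $A_0$ is stable, $Y>0$. Thus $e^{-y^{\mathsf T}Py/2}g_0$ is a decaying Gaussian, and its polynomial multiples are dense in $L^2(\R^J)$.

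The span $\mathcal F_z$ of the products $f_k(m)p(y)g_0(y)$, with $p$ a polynomial, now satisfies (i)--(iii).
\end{proof}

\subsection{Local approximation}

Let $\mathcal P=\bigoplus_ze^{-\phi_z}\mathcal F_z$, a dense subspace of $\mathcal H$. Define $T:\mathcal P\to\mathcal P$ by $T(e^{-\phi_z}f)=-e^{-\phi_z}\mathcal L_zf$. Taylor's formula gives
\begin{equation}\label{eq:taylorPhi}
K(\Phi(x)-\Phi(z))=\phi_z(m,y)+o(1)\,\Theta\qquad\text{as }x\to z,
\end{equation}
uniformly in $K$. Choose $\delta>0$ so that the balls $\{|x-z|\le3\delta\}$ are disjoint and, in each of them, (B2) applies and the error in \eqref{eq:taylorPhi} is at most $\eta\Theta$ in modulus. From now on, $\chi_z$ is a smooth cutoff equal to one on $\{|x-z|\le\delta\}$ and supported in $\{|x-z|\le2\delta\}$. Define a linear map $\mathcal S_K$ from $\mathcal P$ to finitely supported vectors by
\[
\mathcal S_K(e^{-\phi_z}f)(n)=K^{-|J|/4}\chi_z(x)\,e^{-K(\Phi(x)-\Phi(z))}f(m,y).
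\]

\begin{lemma}\label{lem:approx}
For every $u\in\mathcal P$,
\[
\iota_K\mathcal S_Ku\longrightarrow u,\qquad\|T_K\mathcal S_Ku-\mathcal S_KTu\|=O_u(K^{-1/2}).
\]
\end{lemma}

\begin{proof}
It suffices to take $u=e^{-\phi_z}f$. The first claim follows from \eqref{eq:taylorPhi}, Lemma~\ref{lem:local}(ii) and dominated convergence.

For the second, put $\epsilon=K^{-1/2}$ and work in $\{|x-z|\le3\delta\}$. A jump takes $(m,y)$ to $(m+r_I,y+\epsilon r_J)$ and changes $\phi_z$ and $\Theta$ by $O(1)$. By (B2) and $C^2$ regularity,
\begin{align*}
K\beta_r(x)&=\nabla_I\beta_r(z)\cdot m+O(\epsilon(1+\Theta)^2)&&(r_I\ne0),\\
\beta_r(x)&=\beta_r(z)+O(\epsilon(1+\Theta))&&(r_I=0),\\
\epsilon^{-1}\sum_{r:\,r_I=0}r_J\beta_r(x)&=Ay+O(\epsilon\Theta).
\end{align*}
Expand $f$ in $y$ to order zero for the jumps with $r_I\ne0$, and to order two for the others. Lemma~\ref{lem:local}(ii) bounds the remainders and yields
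\[
|L_Kf-\mathcal L_zf|\le C\epsilon(1+\Theta)^2e^{\phi_z-3\eta\Theta}.
\]
The commutator $L_K(\chi_zf)-\chi_zL_Kf$ is $O(Ke^{\phi_z-3\eta\Theta})$ and is supported where $\Theta\ge cK$. Therefore
\[
|(T_K\mathcal S_Ku-\mathcal S_KTu)(n)|\le C\epsilon K^{-|J|/4}e^{-\eta\Theta}.
\]
The right side has $\ell^2$ norm $O(\epsilon)$.
\end{proof}

\section{Proof of the spectral limit}\label{sec:proof}

\subsection{Resolvent convergence and conclusion}\label{sub:res}

\begin{proof}[Proof of Proposition~\ref{prop:res}]
Lemma~\ref{lem:energy} gives
\[
\mathcal E_K\bigl((T_K+\lambda_0)^{-1}f\bigr)\le C\|f\|^2.
\]
The same bound holds for $T_K^*$, whose form has the same real part. Thus $\|R_K\|\le C$. By Lemma~\ref{lem:compact}, if $f_K$ is bounded along a sequence $K\to\infty$, then
\begin{equation}\label{eq:cc}
R_Kf_K\ \text{ and }\ R_K^*f_K\ \text{ have convergent subsequences.}
\end{equation}

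By Lemma~\ref{lem:local}(i), $T+\lambda_0$ is a bijection of $\mathcal P$. Let $u\in\mathcal P$ and $f=(T+\lambda_0)u$. Lemma~\ref{lem:approx} gives $\|(T_K+\lambda_0)\mathcal S_Ku-\iota_K^*f\|\to0$, and hence $R_Kf\to u$. Since $\mathcal P$ is dense, $R_K$ converges strongly to a bounded operator $R_\infty$, equal to $(T+\lambda_0)^{-1}$ on $\mathcal P$.

Given a bounded sequence $f_j$, choose $K_j\to\infty$ with $\|(R_{K_j}-R_\infty)f_j\|\to0$. Then \eqref{eq:cc} shows that $R_\infty$ is compact. For each $g$, the vectors $R_K^*g$ converge weakly to $R_\infty^*g$, and hence strongly by \eqref{eq:cc}.

Now take unit vectors $f_K$ converging weakly to $f$ along a sequence $K\to\infty$. For every $g$,
\[
\langle R_Kf_K,g\rangle=\langle f_K,R_K^*g\rangle\longrightarrow\langle R_\infty f,g\rangle.
\]
By \eqref{eq:cc}, $R_Kf_K\to R_\infty f$ strongly. Compactness gives $R_\infty f_K\to R_\infty f$ as well. Every sequence of unit vectors has a weakly convergent subsequence, so $\|R_K-R_\infty\|\to0$.

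Let $\Pi$ be the Riesz projection of $R_\infty$ at a nonzero eigenvalue. It preserves every finite-dimensional $R_\infty$-invariant subspace, so $\Pi\mathcal P\subset\mathcal P$. The space $\Pi\mathcal P$ is dense in the finite-dimensional range of $\Pi$, and hence equals that range. All these generalized eigenspaces therefore lie in $\mathcal P$, and Lemma~\ref{lem:local}(i) gives the eigenvalues and their multiplicities.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
Suppose that eigenvalues $\rho_K$ satisfy $\re\rho_K\le E$ and $|\rho_K|\to\infty$ along a sequence $K\to\infty$. Choose unit vectors with $T_K^*u_K=\overline{\rho_K}u_K$. Lemma~\ref{lem:energy} bounds $\mathcal E_K(u_K)$, so a subsequence of $\iota_Ku_K$ converges to a unit vector $u_\infty$. Choose $u\in\mathcal P$ with $\langle u,u_\infty\rangle\ne0$. In the identity
\[
\rho_K\langle\mathcal S_Ku,u_K\rangle=\langle T_K\mathcal S_Ku,u_K\rangle,
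\]
the right side is bounded by Lemma~\ref{lem:approx}. The inner product on the left tends to $\langle u,u_\infty\rangle$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Under norm convergence, compact subsets of the limiting resolvent set are eventually free of spectrum. Moreover, Riesz projections over fixed contours converge in norm and eventually have constant rank \cite[Chapter~IV, \S3]{Kato}. The nonzero spectrum of $R_K$ is that of $(T_K+\lambda_0)^{-1}$, with multiplicities. The two propositions therefore give the eigenvalue count and $\rho_j(K)\to\Lambda_j$.

For the rate, let $\mathcal G\subset\mathcal P$ be the generalized eigenspace of $T$ at $\Lambda_j$. Let $\Pi_K$ be the Riesz projection of $T_K$ for the eigenvalues tending to $\Lambda_j$. Then $\iota_K\Pi_K\iota_K^*$ converges in norm to a projection onto $\mathcal G$. The map $U_K=\Pi_K\mathcal S_K|_{\mathcal G}$ satisfies $\iota_KU_Ku\to u$ for $u\in\mathcal G$. For large $K$ it is thus an isomorphism onto the range of $\Pi_K$, with uniformly bounded inverse. By Lemma~\ref{lem:approx},
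\[
U_K^{-1}T_KU_K=T|_{\mathcal G}+U_K^{-1}\Pi_K(T_K\mathcal S_K-\mathcal S_KT)|_{\mathcal G}=T|_{\mathcal G}+O(K^{-1/2}).
\]
Since $T$ is a direct sum over equilibria, $(T-\Lambda_j)^{\nu_j}=0$ on $\mathcal G$. Hence
\[
\|(T|_{\mathcal G}-\rho)^{-1}\|\le C|\rho-\Lambda_j|^{-\nu_j},\qquad 0<|\rho-\Lambda_j|\le1.
\]
By a Neumann series, every eigenvalue $\rho$ of $U_K^{-1}T_KU_K$ satisfies $|\rho-\Lambda_j|^{\nu_j}\le CK^{-1/2}$. The statement for the killed generator follows from Subsection~\ref{sub:form}.
\end{proof}

\subsection{The one-type expansion}\label{sub:onetype}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $\lambda_n=a_1(n)$ and $\mu_n=a_{-1}(n)$, and choose positive weights with $\pi_n\lambda_n=\pi_{n+1}\mu_{n+1}$ for $n\ge1$. The Friedrichs realization of the negative killed generator on $\ell^2(\pi)$ is the operator studied in \cite{Zhou}. The Galerkin argument of Subsection~\ref{sub:form} shows that its resolvent has entries $G_K$. Since these are meromorphic, the spectral theorem identifies its spectrum and multiplicities with ours.

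At the origin, $F(s)=(s-1)(\widetilde\lambda(0)s-\widetilde\mu(0))$, so $-F'(q)=|V'(0)|$. Theorem~\ref{thm:A} therefore gives $\rho_j(K)\to k_j\gamma_{z_j}$. We refine this by constructing an approximate eigenvector for each admissible pair $(z,k)$.

Write $\gamma=\gamma_z$. If $\varsigma=1$, let $\mathcal A^K$ be the killed generator. If $\varsigma=-1$, let it be the transpose,
\[
(\mathcal A^Kp)(n)=\lambda_{n-1}p(n-1)+\mu_{n+1}p(n+1)-(\lambda_n+\mu_n)p(n),\qquad n\ge1.
\]
Multiplication by $1/\pi$ is unitary from $\ell^2(1/\pi)$ to $\ell^2(\pi)$. It preserves supports and intertwines the transpose with the generator. In both cases we may thus work with $\mathcal A^K$ on $\ell^2(\omega)$, where $\omega$ is a constant multiple of $\pi^\varsigma$. We reduce $\delta$ as needed.

\emph{Positive equilibria.} Near $z>0$,
\[
\ln(\pi_{n+1}/\pi_n)=\ln(\beta_1/\beta_{-1})(x)+O(K^{-1}),\qquad
\bigl(\ln(\beta_1/\beta_{-1})\bigr)'(z)=2V_1/S_0.
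\]
Summing and normalizing at $\lfloor Kz\rfloor$ gives
\begin{equation}\label{eq:omega}
ce^{-Cy^2}\le\omega_n\le Ce^{-cy^2},\qquad|x-z|\le3\delta.
\end{equation}
For $\varsigma=1$, define
\begin{align*}
\mathcal A_0&=V_1y\partial+\tfrac12S_0\partial^2,\qquad
\mathcal A_1=\tfrac12V_2y^2\partial+\tfrac12S_1y\partial^2,\\
\mathcal A_2&=\tfrac16V_3y^3\partial+\tfrac14S_2y^2\partial^2+\tfrac16V_1y\partial^3+\tfrac1{24}S_0\partial^4.
\end{align*}
For $\varsigma=-1$, use their formal adjoints with respect to $dy$.

Suppose the rates are $C^{l+1}$, with $l\in\{1,2\}$, and put $\epsilon=K^{-1/2}$. For each polynomial $p(y)$,
\begin{equation}\label{eq:expand}
\mathcal A^Kp=\sum_{i=0}^l\epsilon^i\mathcal A_ip+\epsilon^l\mathsf r_K,
\end{equation}
where $\mathsf r_K\to0$ locally uniformly in $y$, and $|\mathsf r_K|$ is bounded by a fixed polynomial on $\{|x-z|\le3\delta\}$. For polynomial rates this is a finite Taylor expansion. In general, subtract from each rate its Taylor polynomial of degree $l+1$. The remainder and its $y$-derivative are $o(\epsilon^{l+1})$ locally in $y$, and are bounded by $\epsilon^{l+1}$ times a polynomial. They enter through $K$ times a first difference of step $\epsilon$, which proves \eqref{eq:expand}.

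Put $\kappa=S_0/(2\gamma)$, and let $h_k$ be the monic Hermite polynomials of variance $\kappa$. Then $h_k'=kh_{k-1}$ and $yh_k=h_{k+1}+\kappa kh_{k-1}$. Up to Hermite polynomials of lower degree,
\[
y^2h_k'=kh_{k+1}+\kappa k(2k-1)h_{k-1}+\cdots,\qquad
y^3h_k'=kh_{k+2}+3\kappa k^2h_k+\cdots.
\]
Use the basis $\mathsf e_k=h_k$, $k\ge0$, if $\varsigma=1$, and $\mathsf e_k=h_k'$, $k\ge1$, if $\varsigma=-1$. Elements with other indices are zero. With $k'=k+(1-\varsigma)/2$, we obtain
\[
\mathcal A_0\mathsf e_k=-k\gamma\mathsf e_k,\qquad
\mathcal A_1\mathsf e_k\in u_k\mathsf e_{k+1}+d_k\mathsf e_{k-1}+\R\mathsf e_{k-3},
\]
and the coefficient of $\mathsf e_k$ in $\mathcal A_2\mathsf e_k$ is $t_k$, where
\begin{gather*}
u_k=\tfrac\varsigma2V_2k,\qquad
d_k=\tfrac\varsigma2V_2\kappa k(2k-1)+\tfrac12S_1k(k'-1),\\
t_k=\tfrac\varsigma2V_3\kappa k^2+\tfrac14S_2k(k-\varsigma).
\end{gather*}

Take $p_0=\mathsf e_k$. The equation $(\mathcal A_0+k\gamma)p_1=-\mathcal A_1p_0$ has a solution
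\[
p_1\in\gamma^{-1}(u_k\mathsf e_{k+1}-d_k\mathsf e_{k-1})+\R\mathsf e_{k-3}.
\]
The next equation, $(\mathcal A_0+k\gamma)p_2=-\mathcal A_1p_1-\mathcal A_2p_0-\hat cp_0$, has a polynomial solution when its right side has no $\mathsf e_k$ component. This means
\[
\hat c=-t_k-\frac{u_kd_{k+1}-u_{k-1}d_k}{\gamma}
=-t_k-\frac{3V_2^2\kappa k^2}{2\gamma}-\frac{\varsigma S_1V_2\,k(3k-\varsigma)}{4\gamma}.
\]
Since $\gamma=-\varsigma V_1$, this equals $c(z,k)$.

Set $f=\chi_z\sum_{i\le l}\epsilon^ip_i$. By \eqref{eq:omega}, $\epsilon\|f\|_\omega^2$ is bounded below, and the error caused by the cutoff is exponentially small. Equation \eqref{eq:expand} and dominated convergence give
\begin{equation}\label{eq:quasi}
\begin{aligned}
\|(\mathcal A^K+k\gamma)f\|_\omega&=o(K^{-1/2})\|f\|_\omega&&(C^2\text{ rates}),\\
\|(\mathcal A^K+k\gamma+c(z,k)/K)f\|_\omega&=o(K^{-1})\|f\|_\omega&&(C^3\text{ rates}).
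\end{aligned}
\end{equation}

\emph{The origin.} Normalize $\omega_1=1$. The ratios $\lambda_n/\mu_{n+1}$ show that $\omega_n\le n\theta^{n-1}$ for $n\le3\delta K$, with $\theta<1$, and that each $\omega_n$ has a positive limit. Expand the rates to second order at zero. On each polynomial in $n$ this gives $\mathcal A^K=\mathcal C_0+K^{-1}\mathcal C_1+o(K^{-1})$, where $K$ times the remainder is polynomially bounded and tends to zero pointwise.

Now use $\mathsf e_k=n^k$ if $\varsigma=1$, and $\mathsf e_k=n^{k-1}$ if $\varsigma=-1$, for $k\ge1$. In the first case these polynomials satisfy the Dirichlet condition. In the second, $\lambda_0=0$ makes the value at zero irrelevant. The binomial formula gives, up to terms of lower index,
\[
\mathcal C_0\mathsf e_k=-k\gamma\mathsf e_k+\tbinom k2S_1\mathsf e_{k-1}+\cdots,\qquad
\mathcal C_1\mathsf e_k=\tfrac\varsigma2V_2k'\mathsf e_{k+1}+\tfrac14S_2k(k-\varsigma)\mathsf e_k+\cdots.
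\]
Thus $\mathcal C_0$ has an eigenbasis $\mathsf p_k=\mathsf e_k-\binom k2(S_1/\gamma)\mathsf e_{k-1}+\cdots$. The coefficient of $\mathsf p_k$ in $\mathcal C_1\mathsf p_k$ is
\[
\frac{S_2k(k-\varsigma)}4+\frac{\varsigma S_1V_2}{2\gamma}\Bigl[k'\tbinom{k+1}2-(k'-1)\tbinom k2\Bigr]=-c(0,k),
\]
because the bracket equals $k(3k-\varsigma)/2$ and $S_0=0$. Hence
\[
(\mathcal C_0+k\gamma)p=-(\mathcal C_1+c(0,k))\mathsf p_k
\]
has a solution $p$ in the span of the basis. By dominated convergence, $f=\chi_0(\mathsf p_k+p/K)$ satisfies \eqref{eq:quasi}.

\emph{Conclusion.} A level $\Lambda$ of multiplicity $N$ arises from $N$ distinct equilibria. The corresponding approximate eigenvectors have disjoint supports and are therefore orthogonal. By \eqref{eq:quasi} and the spectral theorem, at least $N$ eigenvalues lie within $o(K^{-1/2})$ of $\Lambda$. Theorem~\ref{thm:A} shows that exactly $N$ tend to $\Lambda$, which proves (i).

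For $C^3$ rates, group these vectors by the value of $c(z,k)$. A group of size $N'$ with value $\hat c$ gives at least $N'$ eigenvalues within $o(K^{-1})$ of $\Lambda+\hat c/K$. These intervals are disjoint for large $K$, and the group sizes add up to $N$. This proves (ii).
\end{proof}

\section{Consequences, examples, and discussion}\label{sec:cons}

\subsection{Relaxation to quasi-stationarity}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
After removal of the zero belonging to the origin, $\mathcal M$ contains $0$ exactly once. The smallest real part of its other elements is the stated minimum. Theorem~\ref{thm:A} gives the limits and the simplicity of $\rho_1=\rho_1(K)$. This eigenvalue is real because the spectrum is invariant under complex conjugation.

Fix a large $K$. On $\mathcal X=\ell^2(\N^d\setminus\{0\},e^{-2K\Phi})$, the killed semigroup $P_t$ is analytic and its generator has compact resolvent. Hence
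\[
e^{\rho_1t}P_t=\Pi+O(e^{-gt})\qquad\text{for every }g<g_K,
\]
where $\Pi$ has rank one. As a limit of positive operators, $\Pi$ has the form $\Pi f=\nu(f)\varphi$ with $\nu,\varphi\ge0$. Both are eigenvectors, so irreducibility makes them strictly positive. Since $\Phi$ grows linearly, $\ell^\infty$ embeds continuously in $\mathcal X$. We may therefore normalize $\nu=\nu^{(K)}$ as a probability law. It is quasi-stationary, and dividing $P_tf(n)$ by $P_t\mathbf 1(n)$ gives \eqref{eq:tv} for $g<g_K$.

Suppose \eqref{eq:tv} holds with some $g>g_K$. For all $n,n'\ne0$ we then have
\[
P_t\bigl(\mathbf 1_{\{n'\}}-\nu(n')\mathbf 1\bigr)(n)=O(e^{-(\rho_1+g)t}).
\]
The Laplace transforms of these functions have no pole at $\rho_2(K)$. By density, the Riesz projection $\Pi'$ at $\rho_2(K)$ satisfies $\Pi'f=\nu(f)\Pi'\mathbf 1$ for all $f\in\mathcal X$. Taking $f=\varphi$ gives $\Pi'\mathbf 1=0$. Hence $\Pi'=0$, a contradiction.
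\end{proof}

\subsection{Examples}

\emph{A one-type Allee model.} Take $\widetilde\lambda=3x+s$ and $\widetilde\mu=x^2+2+s$, with $s>0$, from the family in \cite[Section~5.2]{Zhou}. Then $V=-x(x-1)(x-2)$, and the local rates at $0,1,2$ are $2,1,2$. At the threshold, $V_2=0$, $V_3=-6$, $S_0=6+2s$ and $S_2=12$. By \eqref{eq:gap2},
\[
\rho_2(K)-\rho_1(K)=1-\frac{15+3s}{K}+o(K^{-1}).
\]
The turnover rate $s$, which does not affect the limit, appears at order $1/K$.

\emph{An Allee model with two life stages.} Let $x_1,x_2$ now denote the densities of juveniles and adults, and set
\[
\beta_{e_1}=f(x_2):=\frac{5x_2^2}{1+x_2^2},\qquad
\beta_{e_2-e_1}=\beta_{-e_1}=x_1,\qquad\beta_{-e_2}=x_2.
\]
The killed chain is irreducible. It is not reversible, since maturation has no reverse jump. The equilibria are $(t,t)$ with $t=0,\frac12,2$. The eigenvalues of $DV$ there are $\frac12\bigl(-3\pm\sqrt{1+4f'(t)}\bigr)$, where $f'(t)=0,\frac{16}5,\frac45$, respectively.

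Put $p=x_1-x_2$, let $U'(x_2)=2x_2-f(x_2)$, and take $\Psi=\frac12p^2+U+\frac12pU'$. Since $U''\le2$,
\[
V\cdot\nabla\Psi\le-2p^2-\tfrac32pU'-\tfrac12(U')^2,
\]
which is negative outside the equilibria. Conditions (B2) and (B3) hold, with $w=(1,1)$. Corollary~\ref{cor:C} gives
\[
g_K\longrightarrow\min\Bigl\{1,\frac{3-\sqrt{21/5}}2,\frac{\sqrt{69/5}-3}2\Bigr\}=\frac{\sqrt{69/5}-3}2,
\]
the unstable exponent of the saddle.

\emph{The drift does not determine the gap.} Take $d=1$, $\beta_2(x)=x$ and $\beta_{-1}(x)=x(\frac34+x)$, so that offspring arrive in pairs. Then $V=x(\frac54-x)$ and $|V'|=\frac54$ at both equilibria. At the origin,
\[
F(s)=s^3-\tfrac74s+\tfrac34,\qquad q=\tfrac12,\qquad F'(q)=-1.
\]
Thus $g_K\to1$. Replacing the paired births by single births with $\beta_1(x)=2x$ leaves $V$ unchanged but gives $g_K\to\frac54$.

\subsection{Eigenvectors and further spectral questions}

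The proof of Theorem~\ref{thm:B} also locates the eigenvectors, a question raised in \cite[Section~5.3]{Zhou}. If the level $k\gamma_z$ occurs only once, \eqref{eq:quasi} and the spectral theorem show that the normalized eigenvector lies, up to sign, within $o(1)$ of the normalized approximate eigenvector at $z$. For $C^3$ rates the same holds at a repeated level, provided that $c(z,k)$ differs from the other coefficients at that level. Indeed, the eigenvalue is then separated from the rest of the spectrum by at least a constant times $1/K$, while the residual is $o(1/K)$.

We do not treat drifts with periodic orbits or nonhyperbolic equilibria, and our error bounds are not uniform in the eigenvalue index.

\end{document}
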